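# Real-Rootedness of Eulerian Polynomials of Labeled Fences up to Linear Chain Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $\varepsilon>0$ with the following property. If a fence on $n$ elements has no chain of length greater than $\varepsilon n$, then for every labeling the nonzero zeros of its Eulerian polynomial are negative and simple. The linear scale is optimal, since Brändén's counterexamples to the Neggers–Stanley conjecture include labeled fences whose chains have length less than $n/2$. The proof factors the order polynomial, up to an exponentially small error, into the order polynomial of a disjoint union of chains and a slowly varying analytic function. A frequency bound for the first factor and a heat-flow argument then show that the second factor cannot move a zero off the real axis.

## 1. Results and plan of the proof

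Let $P$ be a poset on $n$ elements with a bijective labeling $\omega:P\to\{1,\dots,n\}$. Its Eulerian polynomial is
$$W(t)=\sum_{\pi}t^{\operatorname{des}\pi},$$
where $\pi$ runs over the linear extensions of $P$, read as words in the labels. Neggers conjectured for natural labelings, and Stanley for all labelings, that $W$ has only real zeros. This holds for naturally labeled disjoint unions of chains [Si] and series-parallel posets [Wa]. It fails in general, as shown by Brändén [Brä] for arbitrary labelings and by Stembridge [Ste] for natural ones.

A *fence* is a poset whose Hasse diagram is a path, with edges oriented arbitrarily. The smallest poset that is not series-parallel is a fence, and both outcomes occur in this family.

Petersen and Zhuang [PZ] conjectured real-rootedness for the naturally labeled zigzag, in which every maximal chain is a single edge. Alexandersson [A1] and Torres [T] proved this independently. Related results cover crowns [CF] and generalized snake posets [BJ].

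Brändén's counterexamples are also fences. They consist of two chains with $a$ elements each, joined by one edge. Their polynomial $\sum_{k\ge1}\binom ak^2t^k$ has nonreal zeros for all large $a$.

We determine the scale at which the behavior changes. The *length* of a chain is its number of edges.

**Theorem 1.1 (Real-rootedness and simplicity).** *There is an absolute constant $\varepsilon>0$ such that the following holds. Let $P$ be a fence on $n\ge2$ elements in which every chain has length at most $\varepsilon n$. Then, for every labeling of $P$, all nonzero zeros of $W$ are negative and simple.*

By Brändén's examples the statement is false for $\varepsilon=1/2$, even for large $n$. So the hypothesis is optimal up to the value of the constant.

The cell poset of a ribbon is a fence whose maximal chains are its rows and columns with more than one cell. The natural and the column-strict labelings give the following.

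**Corollary 1.2 (Ribbons).** *Suppose that every row and every column of a ribbon with $n$ cells has at most $\varepsilon n$ cells. Then the $h^*$-polynomial of its order polytope and the descent polynomial of its standard Young tableaux are both real-rooted. In particular, their coefficients are log-concave.*

Ferroni, Morales and Panova [FMP, Question 8.1] asked whether the first of these polynomials is real-rooted for every skew shape. Alexandersson [A2] found a two-row counterexample. Corollary 1.2 gives a positive answer for all ribbons without a dominant row or column.

Our proof uses compactness and gives no numerical value for $\varepsilon$. It therefore recovers the zigzag theorem only for large $n$. We do not decide the case of naturally labeled fences with a chain longer than $\varepsilon n$.

### 1.1 The three steps

1. *Factorization* (Sections 2 and 3). We compare the order polynomial $\Omega$ with a product $B$ of binomial coefficients, one for each maximal chain. Near each large integer, $\Omega/B$ is exponentially close to an analytic function that is nearly log-linear. We also show that all zeros of $\Omega$ have modulus $O(L)$, where $L$ is the greatest chain length.
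2. *Central zeros* (Section 4). When $\log|t|$ is bounded, the last statement reduces the problem to a comparison of two terms.
3. *Edge zeros* (Sections 5 and 6). When $|t|\to0$, we rescale around a hypothetical nonreal zero. The limit lies at a positive time of a backward heat flow whose zeros stay on horizontal lines. Such a function has simple zeros, which gives a contradiction.

### 1.2 Why long chains are an obstacle

For the zigzag, single terms of $\sum\Omega(k)t^k$ dominate on suitable circles up to $k$ of order $\sqrt n$. Beyond that range an explicit sine describes the oscillation [T].

For a general labeled fence, $\Omega$ can vanish at every integer from $0$ to $L-1$. If $L$ is much larger than $\sqrt n$, these zeros lie inside the oscillatory range, and no single explicit sine is available. We therefore keep the exact polynomial $B$ as the model. We use only two facts about its generating function: the zeros are real, and the local frequency is bounded.

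### 1.3 Earlier ideas used here

Transfer operators in gap coordinates and the division into edge and central zeros appear in [T]. Locating the zeros of the order polynomial in a disk is the starting point of [A1].

Lemma 2.1 is classical in substance; compare [Si, Bre, HOW]. Log-concavity of order polynomials is due to Brenti [Bre], and the swapping in Lemma 2.2 is of the kind used in [DDP].

Section 5 is a finite analogue of Biane's subordination estimates for free convolution [Bi]. The observation that backward heat flow makes real zeros simple goes back to [dB, CSV].

### 1.4 Notation

The maximal chains of $P$, in order along the path, are $C_1,\dots,C_r$. An edge $p<q$ is *strict* if $\omega(p)>\omega(q)$. The chain $C_i$ has $\ell_i$ edges, of which $d_i$ are strict. Put
$$L=\max_i\ell_i,\qquad d=\max_i d_i,\qquad N(m)=\sum_i\min(\ell_i,m).$$
Since $\sum_i\ell_i=n-1$, we have
$$\frac{N(m)}m\ge\frac{n-1}{\max(m,L)}.\tag{1.1}$$
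The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

## 2. Junction coordinates and the chain model

### 2.1 The order polynomial

Let $\Omega(k)$ count the order-preserving maps $f:P\to\{0,\dots,k\}$ that increase strictly along strict edges. By [Sta, §3.15], $\Omega$ is a polynomial of degree $n$ with $\Omega(-1)=0$, and
$$\sum_{k\ge0}\Omega(k)t^k=\frac{W(t)}{(1-t)^{n+1}}.\tag{2.1}$$
Replacing $\omega$ by $n+1-\omega$ replaces $W(t)$ by $t^{n-1}W(1/t)$. It therefore suffices to study zeros with $0<|t|\le1$.

The endpoints of the maximal chains are the *junctions* $0,\dots,r$, where $C_i$ joins junctions $i-1$ and $i$. Let $g_j$ be the value of $f$ at junction $j$ if that junction is minimal, and $k$ minus that value if it is maximal. Then $f$ rises by $k-g_{i-1}-g_i$ along $C_i$. Define
$$q_i(x)=\binom{x-d_i+\ell_i-1}{\ell_i-1},\qquad o_i=\mathbf 1[d_i=\ell_i].$$
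The number of ways to rise by $x$ along $C_i$ is $q_i(x)$ for $x\ge o_i$, and zero otherwise. Hence
$$\Omega(k)=\sum_{g_0,\dots,g_r\ge0}\ \prod_{i=1}^r q_i(k-g_{i-1}-g_i)\,\mathbf 1[g_{i-1}+g_i\le k-o_i].\tag{2.2}$$
The summand is nonincreasing in each $g_j$. For $k\ge0$ we have $\Omega(k)>0$ exactly when $k\ge d$.

### 2.2 The model

Call a polynomial *gapless* if it has positive leading coefficient and its set of roots is $\{-a,\dots,b-1\}$ for some integers $a,b\ge0$. Multiplicities are arbitrary. Our model
$$B(k)=\prod_{i=1}^r\binom{k-d_i+\ell_i}{\ell_i}$$
is gapless, with $b=d$.

**Lemma 2.1.** *If $G$ is gapless, then*
$$\sum_{k\ge0}G(k)t^k=\frac{t^bU(t)}{(1-t)^{\deg G+1}},$$
*where $U$ is a polynomial with only negative zeros.*

*Proof.* If all roots are simple, then $G$ is a multiple of $\binom{k+a}{a+b}$ and $U$ is constant.

Now multiply $G$ by $k-\rho$, where $-a\le\rho\le b-1$. This replaces the series $F$ by $F\cdot(R-\rho)$, where $R=tF'/F$. Inductively,
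$$R(0)=b>\rho,\qquad R(\infty)=-a-1<\rho.$$
So the orders of $F$ at $0$ and $\infty$ are preserved, and $\deg U$ increases by one.

At a zero of $U$, the function $R$ tends to $+\infty$ from the left and to $-\infty$ from the right. Thus $R-\rho$ vanishes in each interval into which the zeros of $U$ cut $(-\infty,0)$. Each old zero loses one unit of multiplicity, so all zeros of the new numerator are accounted for. ∎

A root of multiplicity $\mu$ has $\mu-1$ *spare* copies. Deleting spare copies preserves gaplessness.

For $m\ge2$, the factor of $B$ belonging to $C_i$ has at least $\min(\ell_i,m)/3$ roots in $[-m/2,m/2]$. That interval contains at most $m+1$ integers. Hence, when $N(m)/m$ is large,
$$B\text{ has at least }N(m)/4\text{ spare roots in }[-m/2,m/2].\tag{2.3}$$

### 2.3 Log-concavity at a fixed alphabet size

**Lemma 2.2.** *For every integer $k\ge d$,*
$$\frac{\Omega(k-1)\Omega(k+1)}{\Omega(k)^2}\le\bigl(1-(k+1)^{-6}\bigr)^{\lfloor r/3\rfloor}.$$

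*Proof.* The case $k=d$ is trivial, so let $k>d$. Adjoin $\hat0$ and $\hat1$ by weak edges. Let $\mathcal P[a,b]$ be the set of admissible maps with $f(\hat0)=a$ and $f(\hat1)=b$.

Given two maps $f,f'$, call an edge $p<q$ of strictness $s\in\{0,1\}$ *locked* if
$$\max(f(p),f'(p))+s>\min(f(q),f'(q)).$$
At the two ends of a locked edge, $f-f'$ is nonzero and has the same sign. Interchanging $f$ and $f'$ on a connected component of locked edges preserves admissibility and the set of locked edges.

Interchange them on the component of $\hat1$. This maps $\mathcal P[0,k+1]\times\mathcal P[1,k]$ bijectively onto the pairs in $\mathcal P[0,k]\times\mathcal P[1,k+1]$ with no locked path from $\hat0$ to $\hat1$. So the ratio in the lemma is the probability that a uniform pair has no such path.

For each $j\le r/3$, choose a *block* as follows. If one of $C_{3j-2},C_{3j-1}$ has length at least two, take that chain. Otherwise take the union of these two edges. Call a block *pinned* if both of its end junctions have $g=0$ in both maps. By the monotonicity in (2.2), a block is pinned with probability at least $(k+1)^{-4}$, conditionally on the values at the ends of the other blocks.

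Given the values at all ends, the interiors of the blocks are independent. In a pinned block, each end is joined by a locked edge to $\hat0$ or to $\hat1$.

- Suppose a pinned block is a chain $C_i$. By the same bijection, its ends fail to be joined along $C_i$ with probability $q_i(k-1)q_i(k+1)/q_i(k)^2\le1-(k+1)^{-2}$.
- Suppose it consists of two edges. A locked path arises if the middle element takes its least possible value in $f$ and its greatest in $f'$. This has probability at least $(k+1)^{-2}$.

Multiplying over the blocks gives the bound. ∎

## 3. The analytic factorization

**Theorem 3.1.** *There are absolute constants $\eta,c,C>0$ such that the following hold for every labeled fence.*

*(a) Every zero of $\Omega$ satisfies $|z|\le CL$.*

*(b) Let $m\ge\max(d,C)$ be an integer with $N=N(m)\ge m$. There is a holomorphic function $K$ on $|z-m|\le\eta m$, zero-free and positive on the real axis, such that*
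$$|(\log K)''|\le CN/m^3,$$
*and such that, for the integers $k$ in this disk,*
$$\Omega(k)=B(k)K(k)\exp\bigl(O(Ne^{-cm})\bigr).$$

We first choose a small $\delta\le1/32$, then a much smaller $\eta$, and then take $m$ large. Until the last paragraphs of the proof, $C$ is independent of $\delta$ and $\eta$.

Both parts are proved together. For (b), the variable $z$ satisfies $|z-m|\le\eta m$. For (a), we set $m=|z|$, which need not be an integer, and assume $L\le\delta m$.

### 3.1 Long chains and truncation

Call $C_i$ *long* if $\ell_i>\delta m$, and *short* otherwise. There are at most $N/(\delta m)$ long chains, and there are none in case (a). A junction is *anchored* if it lies on a long chain, and *free* otherwise.

Put $T=\lfloor\delta^2m\rfloor$. Let $\Omega^T$ be the sum (2.2) restricted to $g_j\le T$ at all anchored junctions.

Let $k\ge d$ be an integer in the disk. Raising an anchored $g_j$ by one multiplies the summand by at most $2m/(2m+\delta m/2)$. So $g_j>T$ has probability at most $e^{-c_\delta m}$, conditionally on all other coordinates. Therefore
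$$\Omega(k)=\Omega^T(k)\exp\bigl(O_\delta(Ne^{-c_\delta m})\bigr).\tag{3.1}$$

To treat the two ends uniformly, put $\ell_0=1$. Also append a short chain $C_{r+1}$ with $\ell_{r+1}=1$ and $d_{r+1}=0$. Its far junction $r+1$ is declared anchored and takes only the value $0$.

Define the kernels
$$w_i(s)=\frac{q_i(z-s)}{q_i(z)}.$$

**Long kernels.** For a long chain we need only integers $0\le s\le2T$. For these,
$$w_i(s)=\prod_{l=0}^{s-1}\frac{z-d_i-l}{z-d_i-l+\ell_i-1}.$$
On $|z-m|\le\delta m/16$, each numerator has real part at least $-\delta m/8$ and modulus at most $2m$. Also $\ell_i-1\ge\delta m/2$. Each factor therefore has modulus at most $e^{-c'}$, where $c'=c'(\delta)>0$. By the Schwarz lemma, for $|z-m|\le\eta m$,
$$\bigl|w_i(s)-w_i(s)|_{z=m}\bigr|\le(32\eta/\delta)\,e^{-c's}.\tag{3.2}$$

**Short kernels.** For a short chain of length $\ell$,
$$w(s)=\prod_{l=1}^{\ell-1}\Bigl(1-\frac{s}{z+\gamma_l}\Bigr),\qquad|\gamma_l|\le\ell.$$
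Let $s=\xi z+h$, with $0\le\xi\le5/4$ and $h\in\mathbb C$. The $l$th factor equals
$$1-\xi+\frac{\xi\gamma_l-h}{z+\gamma_l}.$$
It differs from $1-\xi$ by at most $2(\xi\ell+|h|)/m$. Its modulus is at most $\exp(-\xi/2+4|h|/m)$. Hence
$$|w(\xi z+h)|\le Ce^{-\ell\xi/2+4\ell|h|/m},\tag{3.3}$$
$$|w(\xi z+h)-(1-\xi)^{\ell-1}|\le C\frac\ell m(\ell\xi+|h|)\,e^{-\ell\xi/2+4\ell|h|/m}.\tag{3.4}$$
In case (b), an integer $g\le T$ enters these bounds as $g=(g/m)z+h$ with $|h|\le\eta g$.

### 3.2 The transfer recursion at a complex alphabet size

We sum out $g_0,g_1,\dots$ in order. For integer $z$, the partial sum at junction $j$ has the form
$$g\longmapsto p(g)+\alpha(g)+\beta(z-g),\qquad 0\le g\le z.$$
Here $p$ is a polynomial, and $\alpha,\beta$ are supported on $\{0,\dots,T\}$. At an anchored junction $p=\beta=0$. The initial state is $p=1$ if junction $0$ is free, and $\alpha=1$ if it is anchored; its other components vanish.

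A short chain with kernel $w$ and offset $o$ sends $(p,\alpha,\beta)$ to
$$\begin{aligned}
p^+(y)&=\sum_{g=0}^{z-o-y}p(g)w(g+y)+\sum_g\alpha(g)w(g+y),\\
\alpha^+(y)&=\sum_{l\ge y+o}\beta(l)\,w(z-l+y),\\
\beta^+(l)&=-\sum_{g>l-o}\alpha(g)\,w(z-l+g).
\end{aligned}\tag{3.5}$$
The third line removes the terms of the second sum in $p^+$ that violate $g+y\le z-o$.

If the new junction is anchored, we keep only the values of $p^++\alpha^+$ on its range. A long chain sends $\alpha$ to $y\mapsto\sum_g\alpha(g)w(g+y)$, for $0\le y\le T$. As a normalization, we multiply the result by $m/z$ whenever a free junction is summed out.

The first sum in (3.5) is a polynomial in its upper limit. So the whole recursion is defined for complex $z$.

At an anchored junction, put $u_j=\alpha$. At a free junction, put $u_j(x)=p(xz/m)$ for $0\le x\le m$. If there are $f$ free junctions, then
$$\Omega^T(z)=(z/m)^f\,u_{r+1}(0)\prod_{i=1}^rq_i(z).\tag{3.6}$$
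In case (b), this holds at the integers $z\ge d$ of the disk. In case (a) there is no truncation, and (3.6) is a polynomial identity for $\Omega(z)$.

### 3.3 A positive reference recursion

Let $\nu_j$ be Lebesgue measure on $[0,m]$ at a free junction, and counting measure on the range of $g_j$ at an anchored one.

For a short chain, put $m_i=m$ and $v_i(s)=(1-s/m)^{\ell_i-1}$. For a long chain, put $m_i=m-d_i$ and $v_i=w_i|_{z=m}$. In both cases set $v_i(s)=0$ for $s>m_i$. Define
$$(A_iu)(y)=\int u(x)v_i(x+y)\,d\nu_{i-1}(x),\qquad\varphi_0=1,\quad\varphi_i=A_i\varphi_{i-1},\quad a_i=\varphi_i(0).$$
Each $\varphi_i$ is nonincreasing and vanishes beyond $m_i$, where $m_0=m$.

On $[0,m_i]$, the kernel $v_i$ is a product of factors $1-s/b$ with $b\ge m_i$. Hence
$$v_i(2x)v_i(2y)\le v_i(x+y)\le v_i(x)v_i(y),$$
$$v_i(x+y)\ge v_i(2x)v_i(y)\qquad\text{if }y\le m_i/2.$$
Since $\varphi_{i-1}$ and $v_i$ are nonincreasing, we also have
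$$\int\varphi_{i-1}(x)v_i(2x)\,d\nu_{i-1}(x)\ge a_i/2.$$
These inequalities have two consequences.

**Size.** We have $\varphi_i(y)\ge a_iv_i(2y)/2$. For a short chain this gives $\varphi_i(y)\ge a_i/4$ when $y\le m/(4\ell_i)$. Thus, at a free junction,
$$a_j\le C\,\frac{\ell_j+\ell_{j+1}}m\,a_{j+1}.\tag{3.7}$$

**Mixing.** Where $\varphi_i(y)>0$, consider the probability measure
$$\Pi_i(y,dx)=\frac{\varphi_{i-1}(x)v_i(x+y)}{\varphi_i(y)}\,d\nu_{i-1}(x).$$
Its density is nonincreasing, so it gives mass at least $1/2$ to $\{x\le m_{i-1}/2\}$. If $y\le m_i/2$, it dominates the fixed measure $\varphi_{i-1}(x)v_i(2x)\,d\nu_{i-1}/a_i$, which has mass at least $1/2$.

So two consecutive averaging operators $\Pi_i$ shrink the diameter of the range of a function by a factor of at most $3/4$.

**The norm.** Put $\varpi_j(x)=e^{-2\eta x}$ if $C_{j+1}$ is long, and $\varpi_j=1$ otherwise. Define
$$\|u\|_j=\sup_x\frac{\int_{[0,x]}|u|\varpi_j\,d\nu_j}{\int_{[0,x]}\varphi_j\,d\nu_j}.$$
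For every nonincreasing $\psi\ge0$ we then have $\int|u|\varpi_j\psi\,d\nu_j\le\|u\|_j\int\varphi_j\psi\,d\nu_j$. This gives
$$|A_{j+1}u|\le2\|u\|_j\,\varphi_{j+1}.\tag{3.8}$$
For a short chain, (3.8) is immediate. For a long chain, take $\psi(x)=e^{2\eta x}v_{j+1}(x+y)$. Successive weights of $\Pi_{j+1}(y,\cdot)$ have ratio at most $e^{-c'}$, so the mean of $e^{2\eta x}$ is at most $2$ when $\eta$ is small.

Finally, suppose $C_{j+1}$ is short, of length $\ell$, and put $E(x)=e^{-\ell x/(4m)}$. Monotonicity of $\varphi_j$ and the lower bound for $\varphi_{j+1}$ give
$$\int|u|E\,d\nu_j\le C\|u\|_j\,a_{j+1},\qquad\|a_{j+1}E/\varpi_{j+1}\|_{j+1}\le C.\tag{3.9}$$

### 3.4 The error in one step

Put $Y_j=\|u_j\|_j$. At a free junction with state $(p,\alpha,\beta)$, put
$$X_j=\frac1{a_j}\sup_{0\le x\le m,\ h\in\mathbb C}|p(xz/m+h)|\,e^{-|h|},\qquad
\lambda_j=\frac{\ell_j}{a_j}\bigl(\max|\alpha|+\delta\max|\beta|\bigr).$$
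At an anchored junction, put $X_j=\lambda_j=0$.

Let $\delta_j=(\ell_j+\ell_{j+1})/m$ if junctions $j$ and $j+1$ are both free, and let $\delta_j=\delta$ otherwise. Write $\mathcal E_{j+1}=u_{j+1}-A_{j+1}u_j$.

**Lemma 3.2.** *We have*
$$\|\mathcal E_{j+1}\|_{j+1}\le C\delta_j(Y_j+X_j)+C\lambda_j,\qquad X_{j+1}\le C(Y_j+\delta X_j+\lambda_j).$$
*Moreover, $\lambda_{j+1}\le C\delta\lambda_j$ if $j$ is free, and $\lambda_{j+1}\le C\delta Y_j$ if $j$ is anchored.*

*Proof.* Write $\ell=\ell_{j+1}$. There are three cases.

*The chain $C_{j+1}$ is long.* Both junctions are anchored, and $a_j\le a_{j+1}$. By (3.2),
$$|\mathcal E_{j+1}(y)|\le C_\delta\,\eta\,Y_ja_je^{-c'y}.$$
So $\|\mathcal E_{j+1}\|_{j+1}\le\delta Y_j$ when $\eta$ is small.

*The chain is short and $j$ is anchored.* Here $p^+(y)=\sum_gu_j(g)w(g+y)$. The bound on $X_{j+1}$ follows from (3.3) and (3.9).

By (3.4), replacing $w$ by $(1-\xi)^{\ell-1}$, with $\xi=(g+y)/m$, changes $u_{j+1}(y)$ by at most $C\delta Y_ja_{j+1}E(y)$. This power differs from $v_{j+1}(g+y)$ only when $\xi>1$. The resulting term is supported on $y>m-T$ and is at most $CY_ja_{j+1}e^{-\ell/5}$ there. Its norm is therefore at most $C\delta^2Y_j$.

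Finally, $\alpha^+=0$. By (3.3) and (3.9), $|\beta^+|\le CY_ja_{j+1}e^{-\ell/4}$. This bounds $\lambda_{j+1}$.

*The chain is short and $j$ is free.* For every polynomial $\phi$ and every $Z\in\mathbb C$,
$$\sum_{g=0}^Z\phi(g)=\int_0^Z\phi+O\Bigl(\max_{b\in\{0,Z\}}\ \sup_{h'\in\mathbb C}|\phi(b+h')|e^{-2|h'|}\Bigr).\tag{3.10}$$
This follows from the Euler–Maclaurin formula. The coefficient of the $l$th derivative in that formula is $O((2\pi)^{-l})$. Cauchy's estimate bounds the derivative by $C\sqrt l\,2^l$ times the displayed supremum.

Evaluate $p^+$ at $yz/m+h$, where $0\le y\le m$. Apply (3.10) with
$$\phi(g)=p(g)\,w(g+yz/m+h),\qquad Z=(m-y)z/m-h-o.$$
Integrate first along the segment from $0$ to $(m-y)z/m$. After normalization, this part is
$$\int_0^{m-y}u_j(x)\,w\bigl((x+y)z/m+h\bigr)\,dx.\tag{3.11}$$

Then move by $-h$ and by $-o$. By (3.3),
$$|\phi((m-y)z/m+h')|\le Ca_jX_j\exp\bigl(|h'|+|h+h'|/4-\ell/2\bigr),$$
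$$|\phi(h')|\le Ca_jX_jE(y)\exp\bigl(|h'|+|h+h'|/4\bigr).$$
So the rest of the integral and both boundary terms are $O(a_jX_jE(y)e^{|h|})$. By (3.7), this is $O(\delta_ja_{j+1}X_jE(y)e^{|h|})$.

By (3.3) and (3.7), the second sum in $p^+$ is at most
$$C\,\frac{\lambda_ja_j}{\ell_j}\cdot\frac m\ell\,E(y)e^{|h|}\le C\lambda_ja_{j+1}E(y)e^{|h|}.$$
The integral (3.11) is $O(Y_ja_{j+1}e^{|h|})$. Together these estimates give the bound on $X_{j+1}$.

To evaluate $u_{j+1}(y)$, we take $h=0$ if junction $j+1$ is free, and $|h|\le\eta y$ if it is anchored. In the anchored case, either $y=0$ or $C_{j+2}$ is long. So in all cases $e^{|h|}\le1/\varpi_{j+1}(y)$. By (3.4), the integral (3.11) differs from $A_{j+1}u_j(y)$ by $O(\delta_jY_ja_{j+1}E(y))$.

The sums defining $\alpha^+$ and $\beta^+$ have at most $T+1$ terms, and their kernel values are $O(e^{-\ell/3})$. By (3.7), both sums are $O(\delta\lambda_ja_{j+1}e^{-\ell/4})$. This bounds $\lambda_{j+1}$. It also bounds the contribution of $\alpha^+$ to $\mathcal E_{j+1}$ when junction $j+1$ is anchored.

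The bound on $\|\mathcal E_{j+1}\|_{j+1}$ now follows from (3.9). ∎

### 3.5 Iteration

*Proof of Theorem 3.1.* Put
$$c_j=\frac{(A_{r+1}\cdots A_{j+1}u_j)(0)}{a_{r+1}}.$$
Then $c_0=1$ and $u_{r+1}(0)=a_{r+1}c_{r+1}$. By (3.8), $|c_j-c_{j-1}|\le2\|\mathcal E_j\|_j$.

We have $u_j=\varphi_j+\sum_{i\le j}A_j\cdots A_{i+1}\mathcal E_i$. For $i<j$, divide the $i$th summand by $\varphi_j$. By (3.8) and mixing, the range of this quotient has diameter at most $C(7/8)^{j-i}\|\mathcal E_i\|_i$. The number $c_i-c_{i-1}$ is an average of its values. Therefore
$$Y_j\le|c_j|+C\sum_{i\le j}(7/8)^{j-i}\|\mathcal E_i\|_i.\tag{3.12}$$

We claim that, for a suitable absolute $C_1$ and small $\delta$,
$$Y_j\le2|c_j|,\qquad X_j\le C_1|c_j|,\qquad\lambda_j\le C_1\delta|c_j|.$$
These bounds hold at $j=0$. Suppose they hold up to $j$. Lemma 3.2 gives $\|\mathcal E_{i+1}\|_{i+1}=O(\delta|c_i|)$, and hence $c_{i+1}/c_i=1+O(\delta)$, for all $i\le j$. Then (3.12) and Lemma 3.2 give the three bounds at $j+1$.

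In particular $c_{r+1}\ne0$. By (3.6), this proves (a).

Now fix $\delta$ and $\eta$, and allow constants to depend on them. Along a stretch of free junctions, $\lambda_j/|c_j|$ decreases geometrically. Summing principal logarithms of the ratios $c_{j+1}/c_j$ gives
$$|\log c_{r+1}|\le C\sum_j\Bigl(\delta_j+\frac{\lambda_j}{|c_j|}\Bigr)\le\frac{CN}m.$$
Define
$$K(z)=(z/m)^f\,a_{r+1}c_{r+1}(z)\prod_{i=1}^r\frac{\ell_i}{z-d_i+\ell_i}.$$
This function is holomorphic, zero-free, and positive for real $z$. Equations (3.1) and (3.6) give the asserted formula for $k\ge d$. For $k<d$, both sides vanish.

A short chain satisfies $\log(z-d_i+\ell_i)=\log z+O(\ell_i/m)$. The number of long chains is $O(N/m)$, and so is the difference between $f$ and the number of short chains. After halving $\eta$, Cauchy's estimate gives $(\log K)''=O(N/m^3)$. ∎

## 4. The central zeros

We use Szegő's composition theorem [RS, Chapter 3] in the following form. Suppose that $\sum\binom nj\alpha_jw^j$ has no zero in $|w|<R_1$, and that $\sum\binom nj\beta_jw^j$ has no zero in $|w|<R_2$. Then $\sum\binom nj\alpha_j\beta_jw^j$ has no zero in $|w|<R_1R_2$.

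**Proposition 4.1.** *Fix $\sigma_0>0$. If $L/n$ is small enough in terms of $\sigma_0$, then every zero of $W$ with $e^{-\sigma_0}\le|t|\le1$ is negative and simple.*

*Proof.* Constants may depend on $\sigma_0$. Note that $n$ is large, since $L\ge1$. Write
$$\Omega(x-1)=\sum_{j=1}^n\mu_jx^j,\qquad\Phi(s)=\sum_{j=1}^n\mu_j\,j!\,s^{-j-1}.$$
Differentiating the partial fraction expansion of the cotangent gives
$$\frac{tW(t)}{(1-t)^{n+1}}=\sum_{l\in\mathbb Z}\Phi(s+2\pi il),\qquad t=e^{-s}.\tag{4.1}$$

The polynomial $s^{n+1}\Phi(s)/n!$ is the Szegő composition of $w^n\Omega(1/w-1)$ with $\sum_{j\le n}w^j/j!$. The latter has no zero in $|w|\le n/10$, because it differs there from $e^w$ by at most $2(e/10)^{n+1}<e^{-n/10}$. By Theorem 3.1(a),
$$\Phi(s)=\mu_n\,n!\,s^{-n-1}\prod_j(1-s/s_j),\qquad|s_j|\ge R:=cn/L.$$
The product has at most $n-1$ factors.

Write $s=\sigma+i\theta$, with $-1\le\sigma\le\sigma_0+1$ and $0<\theta\le3\pi$. The sum $\sum_j(s-s_j)^{-1}$ is real on the real axis and has derivative $O(n/R^2)$. So, for large $R$,
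$$-\partial_\theta\log|\Phi(s)|=\frac{(n+1)\theta}{|s|^2}+O\Bigl(\frac{n\theta}{R^2}\Bigr)\ge cn\theta.\tag{4.2}$$

For $s'=s+2\pi il$ with $l\ge1$, we have $|s/s'|\le1-c$ and
$$\Bigl|\frac{\Phi(s')}{\Phi(s)}\Bigr|\le\Bigl|\frac s{s'}\Bigr|^2\Bigl(\frac{|s/s'|+|s|/R}{1-|s|/R}\Bigr)^{n-1}.$$
Thus $\Psi(s)=\sum_{l\ge0}\Phi(s+2\pi il)$ equals $\Phi(s)(1+O(e^{-cn}))$.

Now let $0\le\sigma\le\sigma_0$. By (4.2) and Cauchy's estimate, $\partial_\theta\log|\Psi|\le-cn$ for $\pi/2\le\theta\le2\pi$. Using (4.2) again for $\theta\le\pi/2$, we obtain
$$|\Psi(\sigma+i\theta)|>|\Psi(\sigma+i(2\pi-\theta))|\qquad(0<\theta<\pi).$$

The right side of (4.1) is $\Psi(s)+\overline{\Psi(\bar s+2\pi i)}$. It therefore has no zero with $0<\theta<\pi$. On $\theta=\pi$, the ratio of its two terms has nonzero derivative, so the zeros there are simple. Finally, $W$ has no positive zero. ∎

## 5. A frequency bound for the chain model

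Throughout this section, $m$ and $N/m$ are large, and
$$V=m^2/N.$$
Thus $V/m$ is small.

Let $G$ be gapless, with largest root $d-1<m$ and at least $N/8$ spare roots in $[-m/2,m/2]$. Let $x_*$ be real, and put
$$b_k=\frac{G(k)}{G(m)}e^{x_*(k-m)},\qquad H_*(v)=\sum_{k\ge0}b_ke^{(k-m)v}.$$
Assume that $b_{m\pm1}\le e^{C/V}$.

The sequence $\log b_k$ is concave for $k\ge d$. Because of the roots in $[-m/2,m/2]$, its second differences are at most $-c/V$ for $d<k\le2m$. So, if $V$ is bounded below,
$$b_k\le C\exp\Bigl(-\frac{c\,|k-m|\min(|k-m|,m)}V\Bigr),\tag{5.1}$$
where $C$ depends on the lower bound for $V$.

**Proposition 5.1.** *If $V$ is large, then*
$$|H_*'(v)/H_*(v)|\le CV\qquad\text{for }|\operatorname{Re}v|\le2,\quad|\operatorname{Im}v|\le\pi-1/V.$$

*Proof.* We remove spare roots one at a time. At each step we move the evaluation point away from the line of zeros, in such a way that the logarithmic derivative hardly changes.

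Choose $J=\lfloor N/16\rfloor$ spare roots $\rho_1,\dots,\rho_J$ in $[-m/2,m/2]$. Put
$$G_j(k)=\frac{G(k)}{\prod_{i>j}(k-\rho_i)},\qquad F_j(\zeta)=\sum_{k\ge0}G_j(k)e^{k\zeta},\qquad R_j=\frac{F_j'}{F_j}.$$
We regard $F_j$ as a rational function of $e^\zeta$. Since $F_j=F_{j-1}'-\rho_jF_{j-1}$,
$$R_j=R_{j-1}+\frac{R_{j-1}'}{R_{j-1}-\rho_j}.\tag{5.2}$$
We must show that $|R_J(x_*+v)-m|\le CV$. By symmetry, assume $\operatorname{Im}v\ge0$.

*Real points.* For real $x<0$, the numbers $R_j(x)$ and $R_j'(x)$ are the mean and variance of $k$ under the weights $G_j(k)e^{kx}$. Put
$$x_j=x_*+\sum_{i>j}\frac1{m-\rho_i}.$$
At $x=x_j$ these weights, normalized at $k=m$, satisfy (5.1).

For a small $c_1$ and $x\le x_j+c_1m/V$, the ratio of consecutive weights at $k=\lfloor3m/2\rfloor$ is at most $e^{-1}$. The mode is then at most $3m/2$, and the bound on second differences controls the variance. Since $G_j$ is increasing for $k\ge d$, the same ratio also forces $x\le-1$. In summary,
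$$R_j(x_j)=m+O(V),\qquad x\le-1\ \text{ and }\ 0\le R_j'(x)\le CV\quad\text{for }x\le x_j+c_1m/V.\tag{5.3}$$

*Complex points.* By Lemma 2.1, $R_j-d$ is a sum of terms
$$\chi(\zeta)=\pm\frac{e^\zeta}{e^\zeta-t_0}.$$
The sign is $+$ for a zero $t_0<0$, and $-$ for the pole $t_0=1$. In either case,
$$\chi(\zeta)-\chi(\zeta')=\frac{|t_0|(e^\zeta-e^{\zeta'})}{(e^\zeta-t_0)(e^{\zeta'}-t_0)}.$$
Put $S_j=\sum|\chi'|$, and write $\zeta=x+i(\pi-y)$ with $0<y\le\pi$. The last identity and the Cauchy–Schwarz inequality give
$$\operatorname{Im}R_j=S_j\sin y,\qquad|R_j'|\le S_j,\qquad|R_j(\zeta)-R_j(x)|\le2\sqrt{S_j(\zeta)R_j'(x)}.\tag{5.4}$$

We record two further estimates.

- If $x\le-1$ and $y\ge\pi/4$, then $S_j(\zeta)\le CR_j'(x)$.
- If $y\le\pi/2$, then $|e^\zeta-t_0|\ge e^x\sin y$. Hence $|R_j''|\le C\operatorname{Im}R_j(\zeta)/y^2$ within distance $y/10$ of $\zeta$.

The first estimate, with (5.3) and (5.4), proves the proposition for $y\ge\pi/4$.

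*One step.* Suppose that $1/V\le y\le\pi/4$ and $|R_j(\zeta)-m|\le m/5$. By (5.2) and (5.4),
$$|R_j(\zeta)-R_{j-1}(\zeta)|\le1/\sin y\le CV.$$
So $\xi=1/(R_{j-1}(\zeta)-\rho_j)$ has modulus comparable to $1/m$, which is much less than $y$. The point $\zeta+\xi$ has
$$y'=y+|\xi|^2\operatorname{Im}R_{j-1}(\zeta).$$
Taylor's theorem and (5.2) give
$$R_{j-1}(\zeta+\xi)=R_j(\zeta)+O\Bigl(\frac{y'-y}{y^2}\Bigr)=R_j(\zeta)+O\Bigl(\frac1y-\frac1{y'}\Bigr).\tag{5.5}$$

*Following the steps.* Suppose that $|x-x_*|\le2$ and $1/V\le y\le\pi/4$. Suppose also that $R=R_J(\zeta)$ satisfies
$$|R-m|\le c_0m,\qquad y\operatorname{Im}R\ge C_0,\tag{5.6}$$
where $c_0$ is small and $C_0$ is large. We show that $R=m+O(V)$.

Repeat the step until the index reaches $0$ or $y$ exceeds $\pi/4$. Let $j$ be the final index, and let $\hat\zeta=\hat x+i(\pi-\hat y)$ be the final point.

The errors in (5.5) telescope. Every logarithmic derivative encountered is therefore $R+O(1/y)$. By (5.6), its imaginary part is comparable to $\operatorname{Im}R$. If $\xi_i$ denotes the $i$th displacement, then
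$$\hat x-x_j=x-x_*+\sum_{i>j}\Bigl(\operatorname{Re}\xi_i-\frac1{m-\rho_i}\Bigr).\tag{5.7}$$
This is at most $C+Cc_0m/V$, so (5.3) applies at $\hat x$.

We claim that $S_j(\hat\zeta)\le CV$. If $\hat y>\pi/4$, this follows from the first estimate above. Otherwise all $J$ steps were taken, so
$$\hat y\ge\frac{cJ\operatorname{Im}R}{m^2}\ge\frac{c\operatorname{Im}R}V,$$
and the claim follows from the first identity in (5.4).

Now (5.4) gives $\operatorname{Im}R\le CV$ and $R=R_j(\hat x)+O(V)$. Put $\Delta=\operatorname{Re}R-m$. Equation (5.7) becomes
$$\hat x-x_j=-\Delta\sum_{i>j}\frac1{(m+\Delta-\rho_i)(m-\rho_i)}+O(1).$$
If $\Delta\ge0$, then $\hat x\le x_j+C$, and (5.3) gives $R_j(\hat x)\le m+CV$. If $\Delta\le0$, we likewise get $R_j(\hat x)\ge m-CV$. In both cases $|\Delta|\le CV$.

*Removing assumption (5.6).* Fix $x$, and decrease $y$ from $\pi/4$ to $1/V$. Suppose that $|R_J-m|\le c_0m$ on $[y,\pi/4]$. Let $y_1$ be the least value in this interval with $y_1\operatorname{Im}R_J\ge C_0$, or let $y_1=\pi/4$ if there is none.

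At $y_1$ we have shown that $R_J=m+O(V)$. At each $y'\in[y,y_1)$, (5.4) gives $|R_J'|\le C/y'^2$. Hence $R_J=m+O(V)$ at $y$ as well. Since $V/m$ is small, continuity completes the proof. ∎

## 6. The edge zeros and the main theorem

Suppose that Theorem 1.1 is false. Then there is a sequence of labeled fences with $L/n\to0$, each having a zero
$$t_0=e^{x+i\theta},\qquad x\le0,\quad0<\theta\le\pi,$$
that is nonreal or multiple. By Proposition 4.1, $x\to-\infty$. We pass to subsequences freely, and constants may depend on the sequence.

Choose $m\ge d$ maximizing $\Omega(k)e^{xk}$ over $k\ge0$. Put
$$\omega_k=\frac{\Omega(k)}{\Omega(m)}e^{x(k-m)},\qquad H(v)=\sum_{k\ge0}\omega_ke^{(k-m)v}.$$
By (2.1), $H$ vanishes at $i\theta$ and at $i(2\pi-\theta)$. If these points coincide, the zero is multiple.

If $m\ge CL$, then Theorem 3.1(a) gives
$$e^{-x}\le\Omega(m)/\Omega(m-1)\le e^{2n/m}.$$
Hence $m/n\to0$. When $m\to\infty$, put $N=N(m)$ and $V=m^2/N$. By (1.1), $N/m\to\infty$.

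### 6.1 The dominated range

Suppose that $m$ is bounded, or that $m\to\infty$ and $V\to0$. Then
$$\frac{\Omega(k-1)\Omega(k+1)}{\Omega(k)^2}\to0\qquad\text{for }k\in\{m-1,m,m+1\},\ k\ge d.$$
For bounded $m$, this follows from Lemma 2.2, since $r\ge(n-1)/L\to\infty$. Otherwise it follows from Theorem 3.1(b). The second difference of $\log B$ is at most $-cN/m^2$, and the other factors contribute $O(N/m^3)$.

The sequence $\omega_k$ is log-concave with maximum $\omega_m=1$. So $\sum_k\omega_ku^{k-m}$ converges locally uniformly on $\mathbb C\setminus\{0\}$ to $1+\alpha u$ or to $1+\alpha/u$, for some $\alpha\ge0$.

The limit has at most one zero. Every function in the sequence has two zeros on $|u|=1$, counted with multiplicity. This contradicts Hurwitz's theorem.

We may therefore assume that $m\to\infty$ and that $V$ is bounded below.

### 6.2 Setting aside a Gaussian factor

Fix $\kappa>0$ with $\kappa\le\min(1,V/8)$ along the sequence. By (2.3), we can choose $J=\lfloor\kappa N/V\rfloor$ spare roots $\rho_1,\dots,\rho_J$ of $B$ in $[-m/2,m/2]$. Note that $J\to\infty$, since $N/V=(N/m)^2$. Put
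$$D_j(k)=\prod_{i\le j}(k-\rho_i),\qquad G=B/D_J.$$
Every $GD_j$ is gapless, and $G$ retains at least $N/8$ spare roots in that interval.

For a function $D$, remove the constant and linear parts of its logarithm by setting
$$D^\natural(k)=\frac{D(k)}{D(m)}\exp\Bigl(-(k-m)\frac{D'(m)}{D(m)}\Bigr).$$
Put
$$Q_j=D_j^\natural,\qquad Q=(D_JK)^\natural,\qquad x_*=x+(\log D_JK)'(m).$$
Define $b_k$ and $H_*$ from $G$ and $x_*$ as in Section 5. Since $N\le Cm^2$, Theorem 3.1(b) gives
$$\omega_k=b_kQ(k)\bigl(1+O(e^{-cm})\bigr)\qquad(|k-m|\le\eta m).\tag{6.1}$$

As $\omega_{m\pm1}\le1$, we get $b_{m\pm1}\le e^{C/V}$. So Section 5 applies. We have $Q_j(k)\le1$ for $k\ge d$, so $b_kQ_j(k)$ satisfies (5.1). The sequence $\omega_k$ satisfies (5.1) as well, with other constants. This follows inside the disk from (6.1) and the bound on $(\log K)''$, and outside the disk from log-concavity.

On $|z|\le\eta m/V$ we have
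$$\log Q_j(m+Vz)=-\tau_jz^2+O(|z|^3m/N),\qquad\tau_j=\frac{V^2}2\sum_{i\le j}\frac1{(m-\rho_i)^2},$$
$$\log K^\natural(m+Vz)=O(|z|^2m/N).\tag{6.2}$$
The number $\tau_J$ is comparable to $\kappa$, so we may assume that $\tau_J\to\tau>0$. The increments of $\tau_j$ tend to zero. Hence every $\sigma\in[0,\tau]$ is a limit of suitable $\tau_j$.

Finally, put
$$H_j(v)=\sum_{k\ge0}b_kQ_j(k)e^{(k-m)v}.$$
By Lemma 2.1, all zeros of $H_j$ lie on the lines $\operatorname{Im}v\in\pi+2\pi\mathbb Z$.

### 6.3 The scaling limit

**Lemma 6.1.** *Along a subsequence, there are normalizing constants $Z\ne0$ and nonzero entire functions $h_\sigma$, for $0\le\sigma\le\tau$, with the following properties. The family is jointly analytic in $(\sigma,u)$ and satisfies $\partial_\sigma h_\sigma=-h_\sigma''$. Locally uniformly in $u$,*
$$Z^{-1}H_j(i\theta+u/V)\to h_\sigma(u)\quad\text{if }\tau_j\to\sigma,\qquad Z^{-1}H(i\theta+u/V)\to h_\tau(u).$$

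*Proof.* Suppose first that $V$ is bounded. Take $Z=1$, and assume that $V$, $\theta$ and every $b_{m+l}$ converge. The assertions follow from (5.1), (6.1), (6.2) and dominated convergence.

Now let $V\to\infty$. Take
$$Z=H_*\bigl(i\min(\theta,\pi-1/V)\bigr).$$
By Proposition 5.1, $|Z|\ge e^{-CV}H_*(0)\ge e^{-CV}$.

As a function of $\operatorname{Im}v$, the modulus $|H_*(v)|$ is even and $2\pi$-periodic. By (5.4), it decreases on $(0,\pi)$. So Proposition 5.1 shows that $h_*(u)=Z^{-1}H_*(i\theta+u/V)$ satisfies
$$|h_*(u)|\le Ce^{C|u|}\qquad(|u|\le2V).\tag{6.3}$$
It also takes the value $1$ at a point of the closed unit disk. A subsequence therefore converges to a nonzero entire function $h$ of exponential type. Put $h_\sigma=e^{-\sigma\partial_u^2}h$. This is entire in both variables, and it is nonzero because the operator is invertible on functions of exponential type.

We prove the assertion for $H$; the proof for $H_j$ is the same. Fix a large constant $A$, and write
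$$Q(m+Vz)=\sum_l\gamma_lz^l.$$
By (6.2), $|\gamma_l|\le C_AA^{-l}$, and each $\gamma_l$ tends to the corresponding coefficient of $e^{-\tau z^2}$. Let $\mathcal T$ be the Taylor polynomial of degree $p=\lceil\sqrt A\,V\rceil$.

Let $u$ range over a compact set. Apply Cauchy's estimate to (6.3) with radius $\min(l,V)$. This gives
$$|h_*^{(l)}(u)|=O\bigl((C\sqrt A)^l\bigr)\qquad(l\le p).$$
For large $A$, dominated convergence now yields $\mathcal T(\partial_u)h_*\to h_\tau$.

The function $Z\,\mathcal T(\partial_u)h_*$ is obtained from $H(i\theta+u/V)$ by replacing $\omega_k$ with $b_k\mathcal T(z_k)$, where $z_k=(k-m)/V$. We bound the effect of this replacement in two ranges.

- The terms with $|z_k|\le A/2$ contribute $O_A\bigl(V(2^{-p}+e^{-cm})\bigr)$, by (6.1).
- For $|z_k|>A/2$, the bound (5.1) gives $b_k,\omega_k\le Ce^{-cAV|z_k|}$. Also $|\mathcal T(z_k)|\le C_A(2|z_k|/A)^p\le C_Ae^{3V|z_k|/\sqrt A}$. These terms contribute $O_A(e^{-cA^2V})$.

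Recall that $m/V\to\infty$ and $|Z|\ge e^{-CV}$. For large $A$, both contributions are therefore $o(|Z|)$. ∎

### 6.4 Completion of the proof

*Proof of Theorem 1.1.* In the variable $u$, the zeros of $H_j$ lie on the horizontal lines
$$\operatorname{Im}u\in V(\pi-\theta+2\pi\mathbb Z).$$
Along a subsequence, these lines converge to a discrete, possibly empty, family of lines. By Hurwitz's theorem, this family contains all zeros of $h_\sigma$, for every $\sigma\in[0,\tau]$.

Since $H(i\theta)=0$, we have $h_\tau(0)=0$. So the real axis belongs to the family, which means that $V(\pi-\theta)\to0$. The two zeros of $H$ at $u=0$ and $u=2iV(\pi-\theta)$ therefore merge. Hence $h_\tau$ has a zero of some order $k\ge2$ at the origin.

By the heat equation and joint analyticity, as $s\downarrow0$,
$$s^{-k/2}\,h_{\tau-s}(\sqrt s\,u)\ \longrightarrow\ h_\tau^{(k)}(0)\sum_{0\le l\le k/2}\frac{u^{k-2l}}{l!\,(k-2l)!}$$
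locally uniformly. The sum on the right is not a monomial, so it has a nonzero root. It has no nonzero real root, because its terms have positive coefficients and the same parity.

Thus, for small $s>0$, the function $h_{\tau-s}$ has a nonreal zero, and this zero tends to the origin as $s\downarrow0$. For $s$ small enough it lies on none of the permitted lines. This contradiction proves the theorem. ∎

*Proof of Corollary 1.2.* For a natural labeling, (2.1) is the Ehrhart series of the order polytope. For the column-strict labeling, $W$ counts standard Young tableaux by descents. Theorem 1.1 applies to both. Log-concavity follows from Newton's inequalities. ∎
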